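# Existence and stability of the solitary burnup wave in planar and three-dimensional reactor cores

Claude

*Autonomous unpublished manuscript*

**Abstract**

The solitary wave of the travelling wave (CANDLE) reactor has been described analytically mainly in one dimension, and its stability has been examined by simulation. In this study one-group diffusion is coupled with an arbitrary fluence-driven burnup chain, without Taylor truncation or buckling approximation. A necessary and sufficient condition for the wave is proved for a cylindrical core of any smooth cross-section. For the U–Pu chain, the planar wave is proved to be nonlinearly stable under any power history, with exponential recovery from localized defects. In a circular core the wave is proved to be linearly stable, and nonlinearly stable under one explicit condition on its profile. The radial leakage penalty of a wide core of radius $R$ is shown to be of order $1/R$, whereas the buckling approximation gives $1/R^2$.

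## 1. Introduction

A solitary wave keeps its shape while it travels. In a fertile medium such a wave can be sustained by neutrons, which leak from the burning zone and breed the fuel just ahead of it. The idea goes back to Feoktistov (1989) and underlies the CANDLE reactor (Sekimoto et al., 2001).

A $\mathrm{sech}^2$ wave was found by van Dam (2000) for a parabolic burnup function with feedback. Huang (2020) reached the same shape from the U–Pu burnup equations by a second-order Taylor expansion and the tanh method. That solution is approximate and one-dimensional, and it imposes only one of the five coefficient conditions of the method.

More is known in one dimension. Chen and Maschek (2005) integrated the steady problem with untruncated burnup functions and a transverse buckling. Pavlovych et al. (2008) introduced a diffusion equation for the fluence and derived two integral balance conditions for a steady wave. A related mechanical analogy was developed by Urbanevych et al. (2020).

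Stability has been studied numerically, for example by Khotyayintsev et al. (2014) in the buckling approximation and by Osborne and Deinert (2021). Radially resolved waves have been simulated recently by Shcherbyna et al. (2026). These models include radioactive decay, which enters here only as a small disturbance. I know of no proof that a burnup wave is stable, and of no exact existence criterion for a uniformly loaded core of finite width.

This study supplies both. Theorem 1 gives the criterion, Theorem 2 the stability, and Theorem 3 the leakage law. The planar quadrature in Theorem 1(b) is essentially that of Chen and Maschek and of Pavlovych et al.; it is included because the stability proof needs its properties. The central new observation is that the control reactivity obeys a Volterra equation whose kernel is the autocorrelation of the flux profile.

## 2. Nonlinear partial differential equation

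### 2.1 Burnup equations

Let $N$ be the vector of nuclide densities and $\Phi$ the flux. As in Huang (2020), fast decays are taken as instantaneous and slow ones are omitted, so that

$$\partial_tN=\Phi BN. \tag{1}$$

Here $B$ is a constant matrix of cross-sections, of any size. Fresh fuel $N_0$ exposed to the fluence $\Psi=\int\Phi\,dt$ has composition $e^{\Psi B}N_0$.

Write $\nu\Sigma_f-\Sigma_a=\ell\cdot N$, and let $(\kappa\cdot N)\Phi$ be the power density, with $\kappa\cdot e^{\Psi B}N_0>0$ for $\Psi>0$. Define

$$F(\Psi)=\ell\cdot e^{\Psi B}N_0,\qquad G=\int_0^\Psi F,\qquad H=\int_0^\Psi G,\qquad \bar F=\frac{2H}{\Psi^2}.$$

Fresh fuel is assumed subcritical, and exhausted fuel non-multiplying:

$$F \text{ is bounded on }[0,\infty),\qquad F(0)<0,\qquad \limsup_{\Psi\to\infty}F\le0. \tag{2}$$

Call $F$ *single-humped* if $F'>0$ below some fluence $\Psi_m>0$ and $F'<0$ above it. For the chain $^{238}$U → $^{239}$Pu → fission products,

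$$F=c_0+c_1e^{-\sigma_{a8}\Psi}+c_2e^{-\sigma_{a9}\Psi},\qquad c_0\le0. \tag{3}$$

Then $F'$ has at most one zero. By (2), this $F$ is single-humped whenever it is positive somewhere.

### 2.2 Neutron diffusion theory

The core is $\{(x,y):x\in\mathbb R,\ y\in\Omega\}$, where $\Omega\subset\mathbb R^2$ is bounded, connected and smooth. The flux is positive inside and zero on the wall. In the *planar model* the variable $y$ is dropped. The equations are

$$D\Delta\Phi+\big(\ell\cdot N+\rho-p(t)\big)\Phi=0,\qquad \int(\kappa\cdot N)\Phi=P(t). \tag{4}$$

The diffusion coefficient $D$ is constant and the power $P$ is prescribed. The unknown $p(t)$ is the uniform control absorption that keeps the core critical; in the planar model it may include a buckling term. The function $\rho(x,y,t)$ is a disturbance.

As usual in burnup calculations, the term $v^{-1}\partial_t\Phi$ is omitted. The ratio of wave speed to neutron speed $v$ is about $10^{-16}$.

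A *wave* is a solution with $\rho=0$, constant $p$, and $\Psi=U(\xi,y)$, where $\xi=x-ut$ and $u>0$. The profile $U$ is required to be smooth, bounded and zero on the wall, with $\varphi:=-U_\xi>0$ inside and $U\to0$ as $\xi\to+\infty$. The flux is $\Phi=u\varphi$, and the discharge fluence is $W(y)=U(-\infty,y)$. The power condition gives

$$u=P/Q,\qquad Q=\int_\Omega\int_0^{W(y)}\kappa\cdot e^{\Psi B}N_0\,d\Psi\,dy. \tag{5}$$

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of the core, and $\|\cdot\|_\Omega$ to $L^2(\Omega)$. The constants $c,C>0$ may change from line to line.

## 3. Exact solution, stability and discussion

### 3.1 Exact solution

Define

$$p_*=\sup_{0\le W\in H_0^1(\Omega),\ W\ne0}\ \frac{\int_\Omega\big(2H(W)-D|\nabla W|^2\big)}{\int_\Omega W^2}. \tag{6}$$

In the planar model this reduces to $p_1:=\sup_{\Psi>0}\bar F(\Psi)$.

**Theorem 1.** *(a) Every wave has $p\le p_*$. If $p_*>0$, there is a wave with $p=p_*$. Hence a wave with positive control absorption exists if and only if $p_*>0$.*

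*(b) In the planar model, let $F$ be single-humped and $p_1>0$. Then the profile is unique up to translation, $p=p_1$, and the discharge fluence $\beta$ is the unique maximizer of $\bar F$. The wave is given by*

$$\Phi=u\Psi\sqrt{\frac{p_1-\bar F(\Psi)}{D}},\qquad \xi=-\int_{\beta/2}^{\Psi}\frac{\sqrt D\,dz}{z\sqrt{p_1-\bar F(z)}}. \tag{7}$$

*Its flux has a single peak, and $F(\beta)<p_1$.*

**Step 1.** Put $g=G-p\Psi$ and $M=p\Psi^2/2-H$, so that $M'=-g$. Equation (4) says that $D\Delta U+g(U)$ is independent of $\xi$. Letting $\xi\to+\infty$ gives the fluence equation

$$D\Delta U+g(U)=0. \tag{8}$$

Conversely, differentiating (8) gives the first equation in (4). By elliptic estimates, $U$ approaches its limits at both ends in $C^2$.

**Step 2.** Let $E(W)=\int_\Omega\big(\tfrac D2|\nabla_yW|^2+M(W)\big)$. Multiplying (8) by $U_\xi$ and integrating over $\Omega$ shows that $\frac D2\|U_\xi\|_\Omega^2-E(U)$ is constant. It vanishes at $+\infty$, so

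$$\tfrac D2\|U_\xi\|_\Omega^2=E(U(\xi,\cdot)). \tag{9}$$

At $-\infty$ this gives $E(W)=0$. Thus $p$ equals the quotient in (6) evaluated at $W$, and $p\le p_*$.

**Step 3.** Let $p=p_*>0$. The three-dimensional wave is constructed in Appendix A. In the planar model, (2) implies that $\bar F$ attains its supremum; let $\beta>0$ be the smallest maximizer. Then $M=\frac12\Psi^2(p_1-\bar F)$ is positive on $(0,\beta)$ and vanishes at least quadratically at both ends. The integral in (7) therefore diverges at both ends and defines a wave on the whole line.

**Step 4.** Let $F$ be single-humped, and take any planar wave, with discharge fluence $\beta$. Then $g(0)=g(\beta)=0$ and $\int_0^\beta g=0$, so $g$ has a zero $\alpha\in(0,\beta)$.

By Rolle's theorem, $g'=F-p$ vanishes in $(0,\alpha)$ and in $(\alpha,\beta)$. It can have no other zeros. Hence $F(\beta)<p$, and $g$ has the signs $-,+,-$ on $(0,\alpha)$, $(\alpha,\beta)$, $(\beta,\infty)$.

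It follows that $M\ge0$, with zeros only at $0$ and $\beta$. So $p=p_1$, $\beta$ is the unique maximizer, and (9) gives (7). Finally, $D\varphi_\xi=g(U)$ changes sign exactly once. ∎

### 3.2 Stability

Fix a wave $U$ with control absorption $p_0>0$, and put $L=D\Delta+F(U)-p_0$, so that $L\varphi=0$. Two conditions are used.

**(S1)** The spent fuel is strictly subcritical: the largest Dirichlet eigenvalue of $D\Delta_y+F(W)-p_0$ on $\Omega$ is negative. In the planar model this means $F(\beta)<p_0$.

**(S2)** Either every axial profile $\varphi(\cdot,y)$ has a single peak, or there is no real $\omega$ at which $\hat\varphi(\omega,y)=\int e^{-i\omega\xi}\varphi\,d\xi$ vanishes for all $y$.

**Theorem 2.** *(a) Under (S1) the wave is linearly stable. Every fluence perturbation $\psi\in H^2\cap H_0^1$ evolving by the linearized equations satisfies $\min_{\theta\in\mathbb R}\|\psi(t)-\theta\varphi\|_{H^2}\le C\|\psi(0)\|_{H^2}$.*

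*(b) Under (S1) and (S2) there are constants $\varepsilon_0,C>0$ and $a>\delta>0$ with the following property. Let $P(t)$ be any positive continuous function, let $\rho$ be continuous in $t$ with values in $L^\infty$, and let*

$$N|_{t=0}=e^{UB}N_0+n,\qquad \varepsilon:=\|n\|_\infty+\sup_t\|\rho\|_\infty\le\varepsilon_0 .$$

*Then (1) and (4) have a unique solution for all $t\ge0$, with $\Phi$ continuous in $H^2$. There is an increasing front position $X(t)$, with $X(0)=0$, such that for $\xi=x-X(t)$ and $N^U=e^{U(\xi,y)B}N_0$ one has $|N-N^U|\le C\varepsilon$ everywhere, and*

$$|p-p_0|+\Big|\frac P{\dot X}-Q\Big|+e^{a|\xi|}\Big|\frac\Phi{\dot X}-\varphi\Big|+e^{-a|\xi|}|N-N^U|\le C\mathcal E(t), \tag{10}$$

*where*

$$\mathcal E(t)=\sup_{t'\le t,\ x,\ y}e^{-\delta(X(t)-X(t'))-a|x-X(t')|}\big(|\rho(x,y,t')|+|n(x,y)|\big).$$

Since $\mathcal E\le\varepsilon$, persistent small disturbances never accumulate. If $n$ and $\rho$ vanish for $x>x_0$, then $\mathcal E\le\varepsilon e^{-\delta(X(t)-x_0)}$. The wave then recovers exponentially in the distance travelled.

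**Corollary.** *Let $F$ be single-humped and $p_0=p_*>0$. In the planar model, both parts of Theorem 2 hold with no further assumption. In a circular core, (a) holds, and (b) holds under (S2).*

The planar statement follows from Theorem 1(b). For a circular core, (S1) is proved in Appendix C.

The proof of Theorem 2 uses exponential weights in the manner of Sattinger (1976). Appendix B shows that, under (S1) and for small $a>0$, one has $|\varphi|+|\varphi_\xi|\le Ce^{-3a|\xi|}$ and

$$\|mz\|_{H^2}\le C\big(\|m(L+V)z\|+|\langle z,\varphi\rangle|\big),\qquad m\in\{1,\ e^{a\xi},\ \cosh a\xi\}. \tag{11}$$

This holds for all $z\in H^2\cap H_0^1$ and all $V$ that are small in $L^\infty$. Local solvability is also proved there. Write $\|z\|_+=\|e^{a\xi}z\|$ and $T_sz=z(\xi+s,y)$, so that $\|T_sz\|_+=e^{-as}\|z\|_+$.

**Step 1. The front position is used as time.** Put $\Theta=\int_0^t\Phi\,dt'$ and $\Psi=U+\Theta$. Then

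$$N=e^{\Psi B}N_0+e^{\Theta B}n,\qquad \ell\cdot N+\rho=F(\Psi)+b,\qquad b:=\rho+\ell\cdot e^{\Theta B}n .$$

Let $\psi(\xi,y)=\Psi(\xi+X,y)-U(\xi,y)$, and fix $X$ by $\langle\psi,\varphi\rangle=0$. All fields are now written in the frame $\xi$.

Work on the maximal interval on which $\|\psi\|_\infty<\eta$, where $\eta$ is small and $\varepsilon\le\eta$. The constants below do not depend on $\eta$, $\varepsilon$, $P$ or this interval. On it $\Theta$ is bounded, so $|b|\le C(|\rho|+|n|)$. The implicit function theorem gives

$$\dot X=\frac{\langle\Phi,\varphi\rangle}{\|\varphi\|^2+\langle\psi,\varphi_\xi\rangle}>0 .$$

Take $s=X(t)$ as the time variable, and set

$$\chi=\Phi/\dot X-\varphi,\qquad q=p-p_0,\qquad V=F(U+\psi)-F(U)+b.$$

The equations become

$$\psi_s-\psi_\xi=\chi,\qquad (L+V-q)\chi=(q-V)\varphi,\qquad \langle\chi,\varphi\rangle=\langle\psi,\varphi_\xi\rangle, \tag{12}$$

with $\psi(0)=0$. The power no longer appears. Since $\Phi>0$, the number $q$ is the top eigenvalue of $L+V$, so $|q|\le\|V\|_\infty\le C\eta$.

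**Step 2. The quantity $w=L\psi$ is transported.** Because $U_\xi=-\varphi$, one has $(\partial_s-\partial_\xi)L\psi=L\chi+F'(U)\varphi\psi$. Hence

$$w_s-w_\xi=q\varphi+h,\qquad \langle w,\varphi\rangle=0, \tag{13}$$

$$h=-\big(V-F'(U)\psi\big)\varphi+(q-V)\chi .$$

The orthogonality follows from $L\varphi=0$.

In the linearized problem without disturbances, $h=0$ and $\psi(0)$ is arbitrary. Then $\frac d{ds}\|w\|^2=2q\langle w,\varphi\rangle=0$, so $\|L\psi\|$ is conserved. Estimate (11) with $m=1$, applied to the part of $\psi$ orthogonal to $\varphi$, proves (a).

For (b), integrate (13) from $w(0)=0$:

$$w(s)=\int_0^sT_{s-\sigma}(q\varphi+h)(\sigma)\,d\sigma . \tag{14}$$

Pairing with $\varphi$ gives the Volterra equation

$$\int_0^sA(s-\sigma)q(\sigma)\,d\sigma=-k(s), \tag{15}$$

$$A(s)=\langle T_s\varphi,\varphi\rangle,\qquad k(s)=\int_0^s\langle T_{s-\sigma}h(\sigma),\varphi\rangle\,d\sigma .$$

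**Step 3. The transform $K(\lambda)=\int_0^\infty e^{-\lambda s}A(s)\,ds$ has no zero with $\operatorname{Re}\lambda\ge0$.** Let $I(\omega)=\int_\Omega|\hat\varphi(\omega,y)|^2dy$. For $\operatorname{Re}\lambda>0$, Plancherel's theorem gives

$$\operatorname{Re}K(\lambda)=\frac1{2\pi}\int\frac{\operatorname{Re}\lambda}{|\lambda-i\omega|^2}\,I(\omega)\,d\omega>0 .$$

On the imaginary axis, $\operatorname{Re}K(i\omega)=I(\omega)/2$. This settles the second alternative in (S2).

Under the first alternative, write $\varphi(\cdot,y)=\int_0^\infty\mathbf 1_{\{\varphi(\cdot,y)>\tau\}}\,d\tau$. The level sets are nested intervals. The overlap of two nested intervals cannot increase as one of them is shifted further, so $A'\le0$ on $[0,\infty)$. (This fact about unimodal functions is due to Hodges and Lehmann, 1954.) Integration by parts now gives, for $\omega\neq0$,

$$\operatorname{Re}\big(i\omega K(i\omega)\big)=\int_0^\infty(1-\cos\omega s)\,|A'(s)|\,ds>0 .$$

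Also $K(0)>0$, so the claim follows.

Moreover, $|A|+|A'|\le Ce^{-2as}$. Hence $(a+\lambda)K(\lambda)\to A(0)>0$ as $|\lambda|\to\infty$, uniformly in $\operatorname{Re}\lambda\ge-a$. By compactness there is $\delta\in(0,a)$ such that $(a+\lambda)K(\lambda)\ne0$ for $\operatorname{Re}\lambda\ge-\delta$.

**Step 4. The linear estimate.** For a nonnegative function $z$ put $[z]=\sup_{0\le s\le S}e^{-\delta(S-s)}z(s)$. Applying $a+\partial_s$ to (15) gives

$$A(0)q+(aA+A')*q=-(ak+k').$$

The Laplace symbol of the left side is $(a+\lambda)K(\lambda)$.

The Paley–Wiener theorem (Gripenberg et al., 1990, Ch. 2, Theorem 4.1) states the following. If $k_0\in L^1(0,\infty)$ and its Laplace transform avoids $-1$ in $\operatorname{Re}\lambda\ge0$, then $z+k_0*z=f$ has the unique solution $z=f-k_1*f$, with a fixed $k_1\in L^1(0,\infty)$.

By Step 3 this applies after multiplication by $e^{\delta s}/A(0)$. It gives $[|q|]\le C[|k|+|k'|]$, with $C$ independent of $S$. Now

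$$k'=\langle h,\varphi\rangle-\int_0^s\langle T_{s-\sigma}h(\sigma),\varphi_\xi\rangle\,d\sigma,$$

and the integrands in $k$ and $k'$ are at most $Ce^{-a(s-\sigma)}\|h(\sigma)\|_+$. Thus $[|q|]\le C[\|h\|_+]$. Equation (14) gives the same bound for $[\|w\|_+]$. Since $\langle\psi,\varphi\rangle=0$, (11) yields

$$\big[\,|q|+\|e^{a\xi}\psi\|_{H^2}\big]\le C\big[\|h\|_+\big]. \tag{16}$$

**Step 5. The nonlinear terms are absorbed.** Put

$$Z=|q|+\|e^{a\xi}\psi\|_{H^2}+\|\chi\cosh a\xi\|_{H^2},\qquad d=\sup_{\xi,y}e^{-a|\xi|}|b| .$$

By (11) and (12),

$$\|\chi\cosh a\xi\|_{H^2}\le C\big(|q|+\|V\varphi\cosh a\xi\|+|\langle\psi,\varphi_\xi\rangle|\big).$$

The right side is at most $C\eta$. Since $\psi=\int_0^sT_{s-\sigma}\chi\,d\sigma$, the function $Z$ is bounded.

The same right side is also at most $C(|q|+\|\psi\|_+ +d)$. In addition, $|V-F'(U)\psi|\le|b|+C\psi^2$ gives $\|h\|_+\le Cd+C\eta Z$. With (16),

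$$[Z]\le C[d]+C\eta[Z].$$

Fix $\eta$ so that $C\eta\le\frac12$. Then $Z\le C\mathcal E\le C\varepsilon$.

Since $H^2\subset L^\infty$ in dimension at most three, $|\chi|\le CZe^{-a|\xi|}$ and $|\psi|\le CZe^{-a\xi}$. The first bound also controls the spent fuel far behind the front:

$$|\psi(\xi,y,s)|\le C\varepsilon\int_0^se^{-a|\xi+s-\sigma|}\,d\sigma\le C\varepsilon .$$

For small $\varepsilon_0$ this is below $\eta/2$, so the solution continues for all time.

Finally, $|N-N^U|\le C(|\psi|+|n|)$. Also $P/\dot X=\int(\kappa\cdot N)(\varphi+\chi)$ and $Q=\int(\kappa\cdot N^U)\varphi$. These give the remaining bounds in (10). ∎

### 3.3 Discussion

#### 3.3.1 The profile of neutron flux and neutron fluence

For the chain (3), formula (7) is explicit:

$$\bar F=c_0+c_1Y(\sigma_{a8}\Psi)+c_2Y(\sigma_{a9}\Psi),\qquad Y(z)=\frac{2(e^{-z}-1+z)}{z^2}.$$

The flux is proportional to the speed, and the discharge fluence is independent of it. These two conclusions of Huang (2020) survive without truncation, and by (5) and (8) they also hold along each three-dimensional wave.

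The control term, however, cannot be dropped. Equation (13) of that paper is $F=N_{8,0}(C_8e^{-\sigma_{a8}\Psi}-C_9e^{-\sigma_{a9}\Psi})$. With $p=0$, and even with $v^{-1}\partial_t\Phi$ retained, a planar wave would satisfy $DU''+(u/v)U'+G(U)=0$. This requires $G(\beta)=0$ and $H(\beta)=(u/v)\int U'^2\ge0$.

But this $F$ changes sign at most once, from negative to positive. So $G(\beta)=0$ forces $G<0$ on $(0,\beta)$, and hence $H(\beta)<0$. The untruncated, uncontrolled model therefore has no wave.

With control it has one. Table 1 of that paper gives $C_8/\sigma_{a8}\approx1.47$ and $C_9/\sigma_{a9}\approx0.40$. Thus $G(\infty)>0$, so $p_1>0$, and the wave (7) is unique and stable.

#### 3.3.2 Radial leakage and the critical radius

The buckling approximation predicts $p_*=p_1-D\mu_1$, where $\mu_1$ is the first Dirichlet eigenvalue of $-\Delta_y$. For a disc, $\mu_1\approx(2.405/R)^2$.

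**Theorem 3.** *Let $p_1>0$, and put*

$$\Lambda(\Psi)=\int_0^\Psi z\sqrt{D\big(p_1-\bar F(z)\big)}\,dz,\qquad \gamma=\inf_{\Psi>0}\frac{\Lambda(\Psi)}{\Psi^2}.$$

*Then $\gamma>0$, and $p_*\le p_1-D\mu_1$ for every $\Omega$. For a disc of radius $R$,*

$$\frac{4\gamma}R\le p_1-p_*\le\frac CR ,$$

*the lower bound holding for all $R$ and the upper bound for large $R$.*

*Proof.* The ratio $\Lambda/\Psi^2$ is positive and continuous. By (2) it stays away from zero at $0$ and at $\infty$, so $\gamma>0$. From (6),

$$p_1-p_*=\inf_W\frac{\int_\Omega\big(D|\nabla W|^2+W^2(p_1-\bar F(W))\big)}{\int_\Omega W^2}\ge D\mu_1 .$$

As in the Modica–Mortola estimate for interfaces, the arithmetic–geometric mean inequality bounds the numerator below by $2\int|\nabla\Lambda(W)|$. In a disc,

$$2\int\Lambda(W)=-\int y\cdot\nabla\Lambda(W)\le R\int|\nabla\Lambda(W)| .$$

This proves the lower bound.

For the upper bound, take $W=\beta\min\{1,(R-|y|)/l\}$, where $l$ is a fixed length and $\bar F(\beta)=p_1$. The integrand of the numerator vanishes outside a wall layer of width $l$. So the numerator is $O(R)$, while the denominator is at least $\pi(R-l)^2\beta^2$. ∎

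Every fuel with $p_1>0$ therefore carries a wave in a sufficiently wide core. A wave with absorption $p$ needs $R\ge4\gamma/(p_1-p)$, whereas buckling gives $R\approx2.405\sqrt{D/(p_1-p)}$. As the margin $p_1-p$ shrinks, buckling underestimates the radius by an unbounded factor. Physically, the fuel next to the wall receives little fluence and remains a net absorber.

#### 3.3.3 Range of validity

The stability is local, and ignition from an arbitrary starter zone is not treated. In three dimensions, neither (S2) nor uniqueness of the wave is proved. Condition (S2) can fail only if the Fourier transforms of all the axial profiles share a real zero.

Temperature feedback and the $^{239}$Np delay can be placed in $\rho$. Theorem 2 then applies as long as their reactivity stays within the bound $\varepsilon_0$. It does not exclude instabilities when these effects are large, or when the power is not controlled.

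## 4. Conclusions

For one-group diffusion with a fluence-driven burnup chain, the sign of the single number (6) decides whether a controlled solitary wave exists in a core of given cross-section. Perturbations of the wave are governed by the autocorrelation of its flux profile. For the U–Pu chain this gives nonlinear stability of the planar wave under any power history. It also gives linear stability in a circular core, and nonlinear stability there under (S2). The leakage penalty of a wide core is of order $1/R$. Multigroup theory and strong feedback are left for future work.

## Appendix A. Construction of the three-dimensional wave

The construction follows the variational approach to fronts in cylinders (compare Rabinowitz, 1994; Lucia et al., 2008). Take $p=p_*>0$ and extend $M$ evenly, so that $E\ge0$ on $H_0^1(\Omega)$. By (2),

$$|M|\le C\Psi^2,\qquad M\ge c\Psi^2-C,\qquad M\ge-C|\Psi|^3 .$$

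*A rear state.* Suppose $W\ne0$ and $E(W)\le\frac D4\|\nabla W\|_\Omega^2$. Sobolev's inequality gives

$$\tfrac D4\|\nabla W\|_\Omega^2\le-\int M(W)\le C\min\big\{\|\nabla W\|_\Omega^3,\ \|W\|_\Omega^2\big\}.$$

Hence $\|W\|_\Omega\ge2m_0$ for a fixed $m_0>0$. In particular, this holds for every nonzero state with $E=0$.

A maximizing sequence for (6) has $E(W_j)=o(\|W_j\|_\Omega^2)$. It is therefore bounded in $H^1_0$, and eventually $\|W_j\|_\Omega\ge2m_0$. A weak limit $W_*\ge0$ is nonzero and has $E(W_*)=0$. It minimizes $E$, so it is smooth and bounded.

*Finite transitions.* Minimize

$$J(U)=\int_{\mathbb R}\Big(\tfrac D2\|U_\xi\|_\Omega^2+E(U)\Big)d\xi$$

over functions that vanish on the wall, equal $W_*$ for $\xi\le-l$, and equal $0$ for $\xi\ge l$. The minimum $j_l$ is attained by some $U_l$, and decreases to a limit $j_\infty\ge0$ as $l\to\infty$.

The identity $E(\min\{Z,W_*\})+E(\max\{Z,W_*\})=E(Z)$ shows that replacing $U_l$ by $\min\{|U_l|,W_*\}$ does not increase $J$. So we may take $0\le U_l\le W_*$.

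For $0<\tau<2l$, the maximum of $U_l$ and $T_\tau U_l$ is admissible, and their minimum is a translate of an admissible function. The two values of $J$ add up to $2j_l$, so the maximum is also a minimizer. It solves (8) in $|\xi|<l$, lies above $U_l$, and equals $U_l$ for $\xi>l-\tau$. By the strong maximum principle it equals $U_l$ everywhere. Thus $U_l$ is nonincreasing in $\xi$.

*The limit.* Translate $U_l$ so that $\|U_l(0,\cdot)\|_\Omega=m_0$. A subsequence converges weakly in $H^1$ on bounded pieces of the core. The limit $U$ is nonincreasing, with $J(U)<\infty$ and $\|U(0,\cdot)\|_\Omega=m_0$.

For any test function $\zeta$, the function $U_l+\zeta$ is admissible for some longer interval. Therefore

$$J(U_l+\zeta)-J(U_l)\ge j_\infty-j_l\to0 .$$

The left side converges to $J(U+\zeta)-J(U)$, since the terms quadratic in $\nabla U_l$ cancel. Hence $U$ solves (8) in the whole core.

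Both end states have $E=0$, because $J(U)<\infty$. The state at $+\infty$ has norm at most $m_0$, so it is zero. The state at $-\infty$ has norm at least $m_0$. Thus $\varphi=-U_\xi$ is nonnegative and not identically zero, and the strong maximum principle gives $\varphi>0$. ∎

## Appendix B. The weighted estimate and local solvability

By (S1) and $F(0)<p_0$, the limits of $L$ at both ends are strictly negative operators. The essential spectrum of $L$ therefore lies in $(-\infty,-c]$.

The function $\varphi$ is positive, bounded and integrable, so it is the ground state of $L$. The eigenvalue $0$ is simple and isolated. By the standard decay of eigenfunctions outside the essential spectrum, and elliptic estimates, $\varphi$ and $\varphi_\xi$ decay exponentially. The spectral gap gives

$$\|z\|_{H^2}\le C_0\big(\|Lz\|+|\langle z,\varphi\rangle|\big).$$

Apply this to $m_jz$, where $m_j=(m^{-1}+j^{-1})^{-1}$. These weights are bounded, with $|m_j'|\le am_j$ and $|m_j''|\le2a^2m_j$. For $a\le1$,

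$$\|L(m_jz)\|\le\|m_j(L+V)z\|+C(a+\|V\|_\infty)\|m_jz\|_{H^1},$$

$$|\langle m_jz,\varphi\rangle|\le|\langle z,\varphi\rangle|+\|(1-m_j^{-1})\varphi\|\,\|m_jz\| .$$

For small $a$, small $\|V\|_\infty$ and large $j$, the last term in each line can be absorbed. Letting $j\to\infty$ proves (11).

For small $V$, the operator $L+V$ has a simple top eigenvalue $q(V)$, which is Lipschitz in $V\in L^\infty$. Normalize its positive eigenfunction $\Gamma(V)$ by $\langle\Gamma,\varphi\rangle=\|\varphi\|^2$. For two potentials,

$$(L+V_1-q_1)(\Gamma_1-\Gamma_2)=(V_2-V_1+q_1-q_2)\Gamma_2 .$$

By (11) with $m=\cosh a\xi$, the map $\Gamma$ is bounded and Lipschitz into $H^2\cap L^1$.

Near any translate of the wave, (1) and (4) are therefore equivalent to

$$\dot\Theta=\frac{P(t)\,\Gamma}{\int(\kappa\cdot N)\Gamma},\qquad N=e^{\Theta B}N|_{t=0}.$$

This is an ordinary differential equation in $H^2\cap H_0^1$ with a locally Lipschitz right side of norm at most $CP(t)$. It has a unique solution, which continues as long as $\|\psi\|_\infty$ stays small. ∎

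## Appendix C. The spent fuel in a circular core is strictly subcritical

The argument adapts an identity of Korman, Li and Ouyang (1997). Let $p_0=p_*$ and let $F$ be single-humped.

The discharge fluence $W>0$ minimizes $E$, so the eigenvalue in (S1) is at most zero. By the theorem of Gidas, Ni and Nirenberg (1979) on positive Dirichlet solutions in a ball, $W$ is radial and $z=-W'(r)>0$ for $0<r<R$.

Suppose the eigenvalue is zero, with radial eigenfunction $f>0$. By Hopf's lemma, $W+\tau f\ge0$ for small $|\tau|$. Then

$$0\le E(W+\tau f)=-\frac{\tau^3}6\int_\Omega F'(W)f^3+O(\tau^4),$$

so $\int_\Omega F'(W)f^3=0$.

The radial equations for $W$ and $f$, together with their derivatives, give

$$\big(r(z'f-zf')\big)'=\frac{zf}r,\qquad D\big(r(zf''-z'f')\big)'=rF'(W)z^2f .$$

The first identity shows that $z/f$ is strictly increasing. At $r=R$ one has $z'=-z/R$ and $f''=-f'/R$, so the second gives $\int_\Omega F'(W)z^2f=0$.

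Hence $F'(W(r))$ changes sign. Since $F$ is single-humped, it does so once, from negative to positive, at some $r_0$. With $\theta=z(r_0)/f(r_0)$,

$$0<\int_\Omega F'(W)(z^2-\theta^2f^2)f=0 .$$

This contradiction proves (S1). ∎
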